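# Existence of energy-minimizing two black holes initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jezierski, Kijowski and Łęski defined the ground state of two black holes as the initial data of least ADM mass with given masses of the holes and given distance. They derived equations for this state and left their solvability open. We show that these equations have no solution, and that the scale factor used as the distance is a gauge parameter. We then measure the distance in isothermal coordinates and prove that an axisymmetric ground state exists for all masses and distances. The minimum is taken over data of non-negative scalar curvature, which are allowed to be singular. Outside the horizons every ground state is vacuum, and it is a static Weyl metric modified by one harmonic function. The Misner and Brill–Lindquist data are never ground states.

## 1 Introduction

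Two charges held at given positions do not determine the electromagnetic field. They do determine a field of least energy, the Coulomb field, and any excess over it may be called radiation. Jezierski, Kijowski and Łęski [1] proposed the same construction for gravity: fix the masses of two black holes and their distance, and minimize the ADM mass over time-symmetric data. For axisymmetric data they reduced the necessary conditions for such a *ground state* to a nonlinear system. They also found numerically that the Misner data [2] do not satisfy these conditions.

The difficulty lies in the distance. Without it, stationary points of the mass are static [3, 4], and there is no static vacuum with two horizons [5]. The Penrose inequality [6, 7] bounds the mass from below, but does not involve the distance. In axial symmetry, Brill's mass formula [8, 9] has been used to find minimizers with given angular momenta and positions [10, 11], but without constraints on areas. It also gives lower bounds containing a horizon term [12–14]. I know of no earlier existence theorem with both areas and distance prescribed.

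Two choices have to be made.

- **The mass of a hole.** As in [1], it is defined by an area. We use the least area needed to enclose the hole, as Bray and Iga did for one conformally flat hole [15].
- **The distance.** We show that the scale factor of [1] can be given any value by a change of coordinates. We replace it by the separation of two punctures in isothermal coordinates, which is a geometric invariant.

We prove that the system of [1] has no solution, and that with the new distance the minimum exists for all values of the parameters. Outside the horizons, its equations reduce to linear Laplace equations. The minimizer is obtained in a class of weak data, and we do not prove that it is regular on or inside the horizons.

Sections 2 and 3 treat the problem in its original form. Sections 4 and 5 set up the new problem, and Section 6 proves existence. Section 7 derives the structure of the minimizer, and Section 8 applies it to the Misner data. The results are collected in Section 9. Technical proofs are given in the Appendices.

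## 2 The scale factor of the bispherical foliation

We recall the reduced setting of [1, Sections 8 and 9]. The manifold $\Sigma$ is the cylinder $S^2\times[-a,b]$, with coordinates $(\eta,\varphi,t)$, from which the point $t=\eta=0$ is removed. This point represents infinity. The metric is

$$g=\Phi^4w,\qquad w=u^2dt^2+s, \tag{1}$$

where $s$ is the unit round metric and $u,\Phi$ are positive functions of $(t,\eta)$. At infinity $u\to1$ and $\Phi^2\sim 2d/(t^2+\eta^2)$. The last relation defines the scale factor $d$.

Take $\kappa>0$ and put $t=\kappa t'$ and $\tan(\eta/2)=\kappa\tan(\eta'/2)$. Then $s=\Theta^2s'$, with

$$\Theta=\frac{\kappa}{\cos^2(\eta'/2)+\kappa^2\sin^2(\eta'/2)}=\kappa+O(\eta'^2).$$

The metric again has the form (1), with $u'=\kappa u/\Theta$ and $\Phi'=\Theta^{1/2}\Phi$. The gauge conditions of [1] are preserved, and so is the fall-off $u-1=O(t^2+\eta^2)$. However,

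$$d'=d/\kappa .$$

Thus *the same Riemannian manifold, with the same foliation, has every value of $d$*. Fixing $d$ does not restrict the geometry.

## 3 Stationary points of the reduced problem

Let $D$ and $\Delta_s$ be the gradient and the Laplacian of $s$, and put

$$\mathcal LF=\partial_t(u^{-1}F_t)+\operatorname{div}_s(uDF)-\tfrac14(u-\Delta_su)F .$$

The ground state equations of [1, Section 9] give, on $\Sigma$,

$$\mathcal L\Phi=\mathcal Lf=0,\qquad \Phi_t|_{\partial\Sigma}=0, \tag{2}$$

$$u^{-2}\Phi_tf_t-D\Phi\cdot Df+\tfrac14(\Delta_s-1)(f\Phi)=0 . \tag{3}$$

The function $f(t,\eta)$ contains the Lagrange multipliers. We use only the fact that $f/\Phi\to1$ at infinity.

*We claim that (2)–(3) have no smooth solution for which $g$ is asymptotically flat.*

Equations (2) say that $g$ is scalar-flat, that $\partial\Sigma$ is minimal, and that $N=f/\Phi$ is harmonic. Hence

$$S=\nabla^2N-N\,\mathrm{Ric}$$

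is trace-free and divergence-free. The leaves $\{t=\mathrm{const}\}$ are umbilic. Their unit normal, mean curvature and Gauss curvature are

$$n=u^{-1}\Phi^{-2}\partial_t,\qquad H=4u^{-1}\Phi^{-3}\Phi_t,\qquad \mathcal K=\Phi^{-4}(1-2\Delta_s\log\Phi).$$

The Gauss equation gives

$$S(n,n)=-\Phi^{-4}\Delta_sN-H\,n(N)+N\big(\mathcal K-\tfrac14H^2\big).$$

Substituting $N=f/\Phi$, we find that $-\frac14\Phi^6S(n,n)$ is the left-hand side of (3). So (3) means $S(n,n)=0$.

This single equation forces $S=0$. The tensor $\Phi^2S$ is trace-free and divergence-free for $w$. Its remaining components are a one-form $\alpha$ and a trace-free tensor $\Xi$ on each leaf.

The normal part of the divergence equation is $\operatorname{div}_s(u^2\alpha)=0$. By symmetry $\alpha=\alpha_\eta\,d\eta$, so $u^2\alpha_\eta\sin\eta$ is constant on each sphere $t\ne0$. It vanishes at the poles, and hence $\alpha=0$. The tangential part then reads $\operatorname{div}_s(u\Xi)=0$. The sphere carries no non-zero transverse trace-free tensor, so $\Xi=0$. By continuity $S=0$ on $\Sigma$, that is, $N$ is a static potential.

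We do not yet know that $N$ vanishes on $\partial\Sigma$. Consider the region outside the outermost minimal surface, which contains no other closed minimal surface [6, Lemma 4.1]. A bounded static potential vanishes on the boundary of such a region and has one sign inside it [16, Theorem 1]. By static uniqueness [5], the region is a Schwarzschild exterior of some mass $m>0$.

Since $\partial\Sigma$ is disconnected, the Schwarzschild horizon lies in the interior of $\Sigma$, and $N<0$ just behind it. In the Schwarzschild region,

$$|dN|^2=\frac{(1-N^2)^4}{16m^2},\qquad (1-N^2)\nabla^2N+6N\,dN\otimes dN=\frac{N(1-N^2)^4}{8m^2}\,g .$$

Static metrics are analytic, also across $N=0$ [4, 17], so these identities hold throughout $\Sigma$. The first shows that $|N|<1$ and that $N$ has no critical points. Therefore $N$ has a negative minimum at a point of $\partial\Sigma$, where $dN$ is normal. Since $\partial\Sigma$ is minimal, the second identity gives at that point

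$$\Delta_{\partial\Sigma}N=\frac{N(1-N^2)^3}{4m^2}<0 .$$

This is impossible at a minimum, and the claim follows.

## 4 Isothermal decomposition of the metric

We keep the symmetries used in [1], rotation in $\varphi$ and the reflection $\varphi\to-\varphi$, but continue the data through the horizons. Simply connected data of this kind, with finitely many asymptotically flat ends, can be written as [9]

$$g=e^{2\sigma}\big[e^{2q}(d\rho^2+dz^2)+\rho^2d\varphi^2\big]. \tag{4}$$

Here $x=(\rho,z)$ ranges over the half-plane $\Pi=\{\rho>0\}$. The functions $\sigma,q$ tend to zero at infinity, and $q=0$ on the axis. The other ends appear as punctures on the axis. These coordinates are unique up to translation and reflection of $z$. We place the two holes at

$$p_i=(0,z_i),\qquad z_1=d,\quad z_2=-d,$$

and call $2d$ their distance.

We write $dx=d\rho\,dz$, $\Delta_2=\partial_\rho^2+\partial_z^2$ and $\Delta_3=\Delta_2+\rho^{-1}\partial_\rho$. A *test function* is an axisymmetric element of $C_c^\infty(\mathbb R^3)$. The scalar curvature $R$ of (4) satisfies [8]

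$$-\Delta_2q=2\Delta_3\sigma+|\nabla\sigma|^2+\tfrac12e^{2\sigma+2q}R . \tag{5}$$

Introduce the measures

$$\nu=\tfrac12\rho\,e^{2\sigma+2q}R\,dx,\qquad \mu=\rho|\nabla\sigma|^2dx+\nu .$$

Equation (5), together with the axis condition, says that for every test function $\phi$

$$-\int q\,\Delta_2(\rho\phi)\,dx=-2\int\rho\,\nabla\sigma\cdot\nabla\phi\,dx+\int\phi\,d\mu . \tag{6}$$

We take $\sigma$ and $\nu$ as the free data and solve for $q$. The Dirichlet Green function of $\Pi$, divided by $\rho_x$, is

$$k(x,y)=\frac1{4\pi\rho_x}\log\Big(1+\frac{4\rho_x\rho_y}{|x-y|^2}\Big)\le\frac{\rho_y}{\pi|x-y|^2},$$

with equality in the limit $\rho_x\to0$. Put

$$K\mu(y)=\int k(x,y)\,d\mu(x),\qquad T\phi=2K(\rho\,\Delta_3\phi\,dx).$$

Let $\mathcal H$ be the completion of the test functions in the norm $\|\phi\|^2=\int\rho|\nabla\phi|^2dx$. Multiply $-\Delta_2T\phi=2\Delta_3\phi$ by $\rho\,T\phi$ and integrate. Since $T\phi=0$ on the axis, we get

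$$\|T\phi\|^2=-2\int\rho\,\nabla\phi\cdot\nabla T\phi\,dx .$$

Thus $T$ extends to $\mathcal H$, with norm at most $2$.

By *data* we now mean a function $\sigma\in\mathcal H$ and a finite measure $\nu\ge0$ on $\overline\Pi$, with

$$\mu=\rho|\nabla\sigma|^2dx+\nu,\qquad q=T\sigma+K\mu . \tag{7}$$

This $q$ solves (6). The mean of $|q|$ over large half-discs tends to zero, by the Sobolev inequality and the bound $\int_{|y|<r}k(x,y)\,dy\le Cr$. It is the only solution with this property, since the difference of two solutions extends to an odd harmonic function on the plane.

In particular, the class contains every metric (4) that is smooth away from finitely many punctures and has $R\ge0$, bounded $q$ and finite $\mu$. Indeed, cutting $\phi$ off at distance $\varepsilon$ from a puncture changes the terms of (6) by $o(1)$.

## 5 ADM mass and masses of the holes

Letting $\phi\to1$ in (6) gives Brill's formula for the ADM mass [8, 9]:

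$$m=\tfrac14\,\mu(\overline\Pi). \tag{8}$$

We use (8) as the definition of the mass for all data.

A curve $\Gamma$ in $\Pi$ generates a surface of revolution of area

$$|\Gamma|=\int_\Gamma\omega\,dl,\qquad \omega=2\pi\rho\,e^{2\sigma+q}=2\pi\rho\,e^{\ell+K\mu},\qquad \ell=2\sigma+T\sigma .$$

A *profile around $p_i$* is a polygon with vertices $y_1,\dots,y_j\in\Pi$, where $j\ge2$ and $z(y_1)>z_i>z(y_j)$. Its two ends are joined to the axis by segments of constant $z$. "Almost every profile" refers to Lebesgue measure on the vertices, for each $j$. Define

$$\mathcal A_i=\operatorname*{ess\,inf}\{\,|\Gamma|:\Gamma\text{ is a profile around }p_i\,\}.$$

For metrics smooth away from the punctures, this is the infimum of the areas of surfaces of revolution enclosing $p_i$.

A *ground state* with parameters $m_1,m_2,d>0$ is a minimizer of

$$E=\inf\{\,m:\ \mathcal A_1\ge16\pi m_1^2,\ \ \mathcal A_2\ge16\pi m_2^2\,\}. \tag{9}$$

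We shall see that both constraints are equalities when the holes are far apart.

The Brill–Lindquist data [18], with $q=0$ and $e^{\sigma/2}=1+m_1/2r_1+m_2/2r_2$, are admissible. Indeed, in polar coordinates $(r_i,\theta_i)$ about $p_i$ they satisfy

$$\omega\,dl\ge8\pi m_i^2\sin\theta_i\,|d\theta_i| .$$

Hence $E\le M:=m_1+m_2$.

A dilation by $\kappa$ multiplies masses and distances by $\kappa$ and areas by $\kappa^2$. **From now on we set $M=1$ and consider only data with $m\le2$.** Constants are then universal unless a dependence is indicated.

Appendices A and B prove the following facts. There is a constant $C_1$ such that, with

$$B_i=\{\rho\le C_1,\ |z-z_i|\le C_1\},\qquad B=B_1\cup B_2,$$

all data have these properties.

**(a)** $\mathcal A_i\le C$.

**(b)** The value of $\mathcal A_i$ is unchanged if only profiles contained in $B_i$ are used.

**(c)** For almost every profile around $p_i$ that reaches the line $z=z_i-C_1$, the part before its first point on that line has area at least $\mathcal A_i$. The same holds for the part after its last point on $z=z_i+C_1$.

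Thus each hole lies within a bounded multiple of $M$ from its puncture, whatever the data look like inside. If $d>C_1$, then (c) also shows that almost every profile around both punctures has area at least $\mathcal A_1+\mathcal A_2$. No common enclosure is then smaller than the two separate ones.

We describe the horizons as follows. Call an open disc $\mathcal D\subset\Pi$ *free* if there is $\delta>0$ with this property: for $i=1,2$, almost every profile around $p_i$ that meets $\mathcal D$ has area at least $\mathcal A_i+\delta$ outside $\mathcal D$. The *horizon set* $Z$ is the complement in $\Pi$ of the union of the free discs. For a continuous metric, it consists of the points approached by area-minimizing sequences of profiles.

We have $Z\subset B$, by Appendix B. The *exterior* $\Omega$ is the component of $\Pi\setminus Z$ containing $\Pi\setminus B$.

## 6 Existence of the minimum

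Take a minimizing sequence for (9). By (8), both $\|\sigma_n\|$ and the total mass of $\mu_n$ are bounded. Along a subsequence, $\sigma_n\to\sigma$ weakly in $\mathcal H$ and $\mu_n\to\mu$ vaguely on $\overline\Pi$.

Lower semicontinuity of the weighted Dirichlet integrals gives $\mu\ge\rho|\nabla\sigma|^2dx$. So the limit defines data, and its mass is at most $E$.

The main point is that no area is lost, although curvature may concentrate in the limit. Appendix C proves

$$\mathcal A_i(\sigma,\mu)\ \ge\ \limsup_n\mathcal A_i(\sigma_n,\mu_n). \tag{10}$$

The limit is therefore admissible, and *the minimum in (9) is attained*. By scaling, (a) gives $\mathcal A_i\le Cm^2$, so $E\ge M/C$.

## 7 Variations of the minimizing data

Fix a ground state. Call the $i$-th constraint *saturated* if it is an equality. Consider the variations

$$\sigma_\varepsilon=\sigma+\varepsilon\phi,\qquad \nu_\varepsilon=\nu+\varepsilon\beta,\qquad\varepsilon\downarrow0,$$

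where $\phi$ is a test function and $\beta\ge0$ has a smooth density of compact support in $\Pi$. Put

$$\dot\mu=2\rho\,\nabla\sigma\cdot\nabla\phi\,dx+\beta,\qquad h=2\phi+T\phi+K\dot\mu .$$

Then $\mu_\varepsilon=\mu+\varepsilon\dot\mu+\varepsilon^2\rho|\nabla\phi|^2dx$, and $\omega_\varepsilon\ge\omega e^{\varepsilon h}$.

Appendix D provides a Lagrange multiplier. It is a finite measure $\tau\ge0$, carried by the boxes $B_i$ of the saturated constraints and vanishing on free discs, such that

$$\int d\dot\mu\ \ge\ \int h\,d\tau \tag{11}$$

for all these variations. The multiplier can be chosen so that (11) also holds for one further variation $\beta=-\nu|_F$. Here $F$ may be any compact subset of $\overline\Pi\setminus B$ or of a free disc.

Define

$$v(x)=1-\int_\Pi k(x,y)\,d\tau(y),\qquad W=\rho v .$$

By Fubini's theorem, (11) becomes

$$\int v\,d\dot\mu\ \ge\ \int(2\phi+T\phi)\,d\tau . \tag{12}$$

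The function $W$ is $\Delta_2$-harmonic away from the support of $\tau$. Outside $B$ it extends as an odd harmonic function across the axis, so $v$ is analytic there. Moreover, $v\to1$ at infinity.

**Vacuum.** Taking $\phi=0$ and $\beta\ge0$ in (12) gives $v\ge0$. By the maximum principle and Hopf's lemma, $v>0$ on $\Omega\cup(\overline\Pi\setminus B)$. Taking $\beta=-\nu|_F$ gives $\int_Fv\,d\nu\le0$. Hence

$$\nu=0\quad\text{on }\Omega\cup(\overline\Pi\setminus B).$$

**The equation for $\sigma$.** Now let $\beta=0$, and let $\phi$ be supported in the same set. Both signs of $\phi$ are allowed, so (12) is an equality:

$$2\int\rho v\,\nabla\sigma\cdot\nabla\phi\,dx=\int T\phi\,d\tau=2\int\rho(1-v)\Delta_3\phi\,dx .$$

Since $\int\rho\,\Delta_3\phi\,dx=0$, this is the weak form, in $\mathbb R^3$, of

$$\operatorname{div}(v\nabla\sigma)=\Delta_3v . \tag{13}$$

So $\sigma$ is analytic there. By (6), $q$ is analytic in $\Omega$. Outside $B$ it is also $C^1$ up to the axis and vanishes on it. The metric is thus Lipschitz at the axis and has no conical singularity. Appendix E shows that it is asymptotically flat, with ADM mass $E$.

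**Reduction to linear equations.** Put $N=ve^{-\sigma}$ and $U=\log N$. Equation (13) reads $\operatorname{div}(e^\sigma\nabla N)=0$. Therefore

$$\Delta_gN=0,\qquad \Delta_2W=0,\qquad W=N\,|\partial_\varphi|_g . \tag{14}$$

Where $dW\ne0$, use $W$ and its harmonic conjugate $\zeta$ as coordinates. The metric then has the form (4) with $\sigma=-U$, and (14) becomes

$$U_{WW}+W^{-1}U_W+U_{\zeta\zeta}=0 .$$

We may therefore define Weyl's function $\gamma$ locally by

$$\gamma_W=W(U_W^2-U_\zeta^2),\qquad \gamma_\zeta=2WU_WU_\zeta .$$

It satisfies $\gamma_{WW}+\gamma_{\zeta\zeta}=-U_W^2-U_\zeta^2$. By (5) with $R=0$, the function $q$ of the new coordinates satisfies the same equation. Their difference $\chi$ is harmonic, and

$$g=e^{-2U}\big[e^{2\gamma+2\chi}(dW^2+d\zeta^2)+W^2d\varphi^2\big],\qquad \chi_{WW}+\chi_{\zeta\zeta}=0 . \tag{15}$$

For constant $\chi$ this is a static Weyl metric. On the axis outside $B$ we have $\chi=-\gamma$. Thus $\chi$ cancels the conical strut that a static metric needs to hold two bodies apart [19].

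**Saturation of the constraints.** Suppose that $d$ is large and $\mathcal A_1>16\pi m_1^2$. Then $\tau$ is carried by $B_2$, and (13) holds near $B_1$, so $\sigma$ is smooth there. Let $\nu_1=\nu|_{B_1}$. By (6), near $B_1$ the weight $\omega$ equals $\rho\,e^{K\nu_1}$ times a continuous positive function. In particular $\nu_1\ne0$, since otherwise $\mathcal A_1=0$.

Let $\delta_\kappa$ be the dilation about $p_1$ with factor $\kappa=1-\varepsilon$. Replace $\nu_1$ by $\nu_1^\kappa=\kappa(\delta_\kappa)_*\nu_1$. By homogeneity of $k$,

$$K\nu_1^\kappa\circ\delta_\kappa=K\nu_1 .$$

With (b), this shows that the first constraint stays satisfied for small $\varepsilon$, also when a variation $(\phi,\beta)$ is added. On $B_2$ the change of $\log\omega$ is uniformly differentiable in $\varepsilon$. So this direction can be included in Appendix D, and (12) gives

$$\int\big(v+(x-p_1)\cdot\nabla v\big)\,d\nu_1\le0 . \tag{16}$$

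On the other hand, $v\ge0$ at a point of the axis at unit distance from $B_2$. This gives $\int\rho\,d\tau\le C$. Hence $v=1+O(d^{-2})$ and $\nabla v=O(d^{-3})$ on $B_1$. For large $d$ this contradicts (16). The second hole is treated in the same way, so *both constraints are saturated for $d\ge C$*.

## 8 Application to Misner data

Suppose that near infinity a ground state is conformally flat, $g=\psi^4\delta$ with $\psi\to1$, in some cylindrical coordinates adapted to the symmetry. It is vacuum there, so $\psi$ is harmonic in $\mathbb R^3$. By (14), so is $f=N\psi$, while $W=\rho f\psi$ is harmonic in the half-plane. In polar coordinates,

$$\psi=1+\sum_{n\ge0}\frac{a_nP_n}{r^{n+1}},\qquad f=1+\sum_{n\ge0}\frac{b_nP_n}{r^{n+1}},\qquad f\psi=1+\sum_{n\ge0}\frac{c_nQ_n}{r^{n+2}} .$$

Here $P_n$ are the Legendre polynomials and $Q_n=\sin((n+1)\theta)/\sin\theta$. Both have degree $n$ in $\cos\theta$. Since $a_0=E/2>0$, we may shift the origin so that $a_1=0$.

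In the product $f\psi$, the coefficient of $r^{-n-1}$ is $(a_n+b_n)P_n$ plus terms of lower degree. It must have degree less than $n$. Hence $b_n=-a_n$ for all $n$, and

$$f\psi=1-(\psi-1)^2 .$$

Suppose $n\ge2$ is the first index, after $0$, with $a_n\ne0$. The coefficient of $r^{-n-2}$ gives $-2a_0a_nP_n=c_nQ_n$. But at $\cos\theta=1$ the logarithmic derivatives of $P_n$ and $Q_n$ are $n(n+1)/2$ and $n(n+2)/3$, which differ for $n\ge2$. We conclude that $\psi=1+E/2r$.

For the Misner and Brill–Lindquist data, $\psi-1$ is the potential of two or more positive point charges on the axis. About their centre, $a_2>0$. So *neither family contains a ground state*, for any parameters and any continuation behind the horizons. In particular $E<m_1+m_2$.

## 9 Conclusions

The ground state equations (2)–(3) of [1] have no solution, and their scale factor carries no geometric information. With the isothermal distance we have obtained the following result.

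*Let $m_1,m_2,d>0$ and $M=m_1+m_2$. There are universal constants $C_1,C$ such that, with $B=\bigcup_i\{\rho\le C_1M,\ |z-z_i|\le C_1M\}$:*

1. *The minimum $E$ in (9) is attained among the data (7), and $M/C\le E<M$.*
2. *The horizon set of every ground state lies in $B$. In the exterior $\Omega$ the metric is analytic and scalar-flat. It satisfies (14) and, where $dW\neq0$, has the local form (15).*
3. *Outside $B$ the axis carries neither matter nor a conical singularity, and the metric is Lipschitz there. The metric is asymptotically flat, with ADM mass $E$.*
4. *If $d\ge CM$, then $\mathcal A_i=16\pi m_i^2$ for $i=1,2$. The enclosing area of the two punctures together is then at least $\mathcal A_1+\mathcal A_2$.*
5. *A ground state with a conformally flat end is Schwarzschild near infinity. The Misner and Brill–Lindquist data are not ground states.*

Several questions remain. We have not shown that the horizon set consists of smooth spheres, or that the ground state is unique. Its mass is at most that of every smooth admissible metric (4), but we have not shown that smooth metrics approach this value. Finally, the minimization is restricted to the symmetry class adopted in [1].

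## Appendix A. Estimates along lines

We have $\|\ell\|\le4\|\sigma\|$ and $-\Delta_2\ell=2\sigma_\rho/\rho$. Interior elliptic estimates give $\ell\in H^2_{\rm loc}(\Pi)$, so $\ell$ is continuous. By scaling and translation in $z$,

$$|\ell|\le C\rho^{-1/2}. \tag{17}$$

Weak convergence of $\sigma$ also implies locally uniform convergence of $\ell$. Since $K\mu\ge0$, the weight $\omega$ is locally bounded below in $\Pi$, and $\omega\ge c\rho$ for $\rho\ge1$.

For $\Lambda\ge1$, call the line $z=z_0$ *$\Lambda$-good* if $K\mu\le\Lambda$ on it and $\int\rho\,\ell_\rho^2\,d\rho\le\Lambda$ along it. We claim that *the remaining values $z_0$ have measure at most $C_0/\Lambda$*.

For the second condition this is Chebyshev's inequality. For the first, let $y=(\rho,z_0)$ and split the integral defining $K\mu(y)$.

Where $|x-y|\ge\rho/2$, we have

$$k\le \frac{C\rho}{\rho^2+(z_x-z_0)^2}.$$

This part is bounded by a multiple of the Hardy–Littlewood maximal function, at $z_0$, of the projection of $\mu$ to the axis. That function satisfies the weak $L^1$ estimate.

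Where $|x-y|<\rho/2$, we have $\rho<2\rho_x$, and so

$$k\le\frac1{4\pi\rho_x}\log\Big(1+\frac{8\rho_x^2}{(z_x-z_0)^2}\Big).$$

This bound is independent of $\rho$, and its integral over $z_0$ is a constant. The claim follows.

On a good line, for $\rho\le1$, the Cauchy–Schwarz inequality gives

$$|\ell(\rho,z_0)-\ell(1,z_0)|\le\sqrt{\Lambda\log(1/\rho)}\le\Lambda+\tfrac14\log(1/\rho).$$

Together with (17), this yields on such a line

$$c_\Lambda\rho^{5/4}\le\omega\le C_\Lambda\rho^{3/4}\quad(\rho\le1),\qquad c\rho\le\omega\le C_\Lambda\rho\quad(\rho\ge1). \tag{18}$$

Next let $F\subset\Pi$ be compact and convex. For $y$ on a segment $[y',y'']\subset F$, and all $x\in\overline\Pi$,

$$k(x,y)\le C_F\big(1+\log^+(1/\delta)\big),$$

where $\delta$ is the distance from $x$ to the line through $y'$ and $y''$. The integral of the right-hand side over $(y',y'')\in F^2$ is bounded uniformly in $x$. Hence

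$$\int_{F^2}\ \sup_{[y',y'']}K\mu\ dy'\,dy''\le C_F . \tag{19}$$

To prove (a), take two vertices with $1\le\rho\le2$, on $1$-good lines on opposite sides of $p_i$ and within $C_0+1$ of it in $z$. By (18) and (19), a set of such profiles of positive measure has area at most a universal constant. We fix $C_*$ so that $\mathcal A_i\le C_*-1$.

## Appendix B. Cutting of profiles

The argument adapts the usual density estimate for minimal surfaces. Choose $C_1$ so large that every path from the axis to $\rho=C_1$ has area greater than $C_*$.

Let $\Gamma$ be a profile around $p_i$ that reaches $z=z_i-C_1$. Let $\Gamma'$ be its part up to the first point on this line, and assume $|\Gamma'|\le C_*$. For $0<t<C_1$ define:

- $x(t)$, the first point of $\Gamma$ on the line $z=z_i-t$;
- $Y(t)>0$, the area of the part of $\Gamma'$ after $x(t)$;
- $X(t)$, the area of the segment of constant $z$ from $x(t)$ to the axis.

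To *cut at $t$* is to replace everything after $x(t)$ by this segment. The result is again a profile around $p_i$.

We claim that, if $C_1$ is large, then $X\le Y$ on a set of positive measure. The function $Y$ is non-increasing. Since $dl\ge|dz|$, we have $-Y'(t)\ge\omega(x(t))$ almost everywhere. On $1$-good lines, (18) gives

$$\omega(x(t))\ge c\min\{X^{5/7},X^{1/2}\}.$$

If $X>Y$ almost everywhere, then $Y\le C_*$ implies $-(Y^{2/7})'\ge c'$ on a set of measure at least $C_1-C_0$. Thus $C_*^{2/7}\ge c'(C_1-C_0)$, which is false for large $C_1$. This proves the claim.

So a set of cuts of positive measure has area at most $|\Gamma'|$. Away from a null set, the vertices of the cut profile depend submersively on the old vertices and $t$. Hence any property of almost every profile holds for almost every cut of almost every profile.

This proves (c) when $|\Gamma'|\le C_*$, and otherwise (c) is trivial. The upper side is symmetric. A profile of area at most $C_*$ is brought into $B_i$ by at most two cuts, without increase of area. This proves (b).

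Finally, let $\mathcal D$ be a small disc about a point of $\Pi\setminus B_i$. If it lies beyond $\rho=C_1$, any profile meeting it has area greater than $C_*$ outside it. If it lies beyond $z=z_i\pm C_1$, almost every such profile uses area at least $\mathcal A_i$ on the other side of that line, by (c). It must also cross a fixed annulus around $\mathcal D$, which costs a further $\delta>0$. Thus every point of $\Pi\setminus B$ lies in a free disc, and $Z\subset B$.

## Appendix C. Proof of formula (10)

Away from the axis, this is close in spirit to Reshetnyak's convergence theory for conformal metrics [20]. We give a direct proof that includes the axis.

For compact $F\subset\Pi$, the map $x\mapsto k(x,\cdot)\in L^1(F)$ is continuous on $\overline\Pi$ and vanishes at infinity. Hence $K\mu_n\to K\mu$ in $L^1_{\rm loc}(\Pi)$. Also $\ell_n\to\ell$ locally uniformly. Pass to a subsequence that realizes the upper limit in (10) and for which $\omega_n\to\omega$ almost everywhere.

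Let $a>\mathcal A_i(\sigma,\mu)$. Choose a compact set $\mathcal E$ of profiles, of positive measure and with a fixed number of vertices, such that $\int_\Gamma\omega\,dl<a$ on $\mathcal E$.

By (17)–(19) and Chebyshev's inequality, there is a constant $L$, independent of $n$, with the following property. For each $n$, we have $\omega_n\le L$ along the whole profile for at least two thirds of $\mathcal E$, in measure.

For almost every $\Gamma\in\mathcal E$, dominated convergence gives

$$\int_\Gamma\min(\omega_n,L)\,dl\ \longrightarrow\ \int_\Gamma\min(\omega,L)\,dl<a .$$

For large $n$, the left-hand side is therefore less than $a$ on at least two thirds of $\mathcal E$. On at least one third of $\mathcal E$ both properties hold, and there $\int_\Gamma\omega_n\,dl<a$. Hence $\mathcal A_i(\sigma_n,\mu_n)\le a$, which proves (10).

## Appendix D. Lagrange multipliers

For the variations $(\phi,\beta)$ of Section 7, the function $h$ is continuous on $\overline\Pi$ and equals $2\phi$ on the axis. Only the term containing $\nabla\sigma$ needs comment. It is continuous in $\Pi$ by elliptic regularity. It is $O(\rho^{1/2})$ by the Cauchy–Schwarz inequality and the scaling identity

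$$\int k(x,y)^2\rho_x\,dx=C\rho_y .$$

Cover $\Pi\setminus Z$ by countably many free discs. Call a profile around $p_i$ *typical* if its area is at least $\mathcal A_i$ and it obeys the inequality defining freeness for each of these discs. Almost every profile is typical.

Let $\mathcal T_i$ be the set of weak limits of the measures $\omega\,dl|_{\Gamma_n}$, where $\Gamma_n\subset B_i$ are typical and $|\Gamma_n|\to\mathcal A_i$. By (b), this set is non-empty, and it is weakly compact. Its elements have mass $\mathcal A_i$ and vanish on free discs.

We enlarge the cone of variations by at most one further direction, with a non-negative coefficient.

- For $\beta=-\nu|_F$ with $F\subset\overline\Pi\setminus B$, the function $h$ is still continuous on $B$.
- For $F$ inside a free disc $\mathcal D$, include $\mathcal D$ in the cover. The function $h$ is bounded on $B\setminus\mathcal D$. So typical profiles in $B_i$ that meet $\mathcal D$ keep area greater than $\mathcal A_i$ for small $\varepsilon$, and can be ignored. We multiply $K(\nu|_F)$ by a continuous cut-off that vanishes near $F$ and equals $1$ outside $\mathcal D$. This makes $h$ continuous without changing its integrals against $\mathcal T_i$.
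- For the dilation in Section 7, the first constraint was checked there. On $B_2$ the bound $\omega_\varepsilon\ge\omega e^{\varepsilon h}$ holds with a uniform error $o(\varepsilon)$ in the exponent, which does not affect the argument below.

*No variation has both $\int d\dot\mu<0$ and $\int h\,d\lambda>0$ for all $\lambda\in\mathcal T_i$ and all saturated $i$.* Such a variation lowers the mass, so some constraint must fail along a sequence $\varepsilon\to0$. Since $h$ is bounded, this constraint is saturated. Apply (b) to the varied data and use $e^{\varepsilon h}\ge1+\varepsilon h$. We obtain typical profiles $\Gamma_\varepsilon\subset B_i$ with

$$|\Gamma_\varepsilon|+\varepsilon\int_{\Gamma_\varepsilon}h\,\omega\,dl<\mathcal A_i\le|\Gamma_\varepsilon| .$$

Then $|\Gamma_\varepsilon|\to\mathcal A_i$, and a subsequence converges to some $\lambda\in\mathcal T_i$ with $\int h\,d\lambda\le0$. This is a contradiction.

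Let $\mathcal C$ be the weakly closed convex hull of the pairs $(1,0)$ and $(0,\lambda)$, with $\lambda\in\mathcal T_i$ and $i$ saturated. We have shown that, for every variation,

$$\max_{(t,\tau)\in\mathcal C}\Big(t\int d\dot\mu-\int h\,d\tau\Big)\ge0 .$$

The expression is affine in both arguments and continuous on the compact convex set $\mathcal C$. By the minimax theorem [21], one pair $(t,\tau)\in\mathcal C$ makes it non-negative for all variations.

It remains to exclude $t=0$, in which case $\tau\ne0$. Take $\phi=1$ on $B$. Then $h>0$ on the part of $B$ near the axis, and a sufficiently large $\beta\ge0$ makes $h>0$ on the rest of $B$. This contradicts $-\int h\,d\tau\ge0$. So $t>0$, and dividing by $t$ gives (11).

## Appendix E. Asymptotic behaviour of the ground state

We write $O_j$ for a bound that may be differentiated $j$ times. Since $\tau$ has compact support, $v=1+O_2(r^{-2})$.

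Near infinity, $U=\log v-\sigma$ belongs to $L^6(\mathbb R^3)$ and solves $\operatorname{div}(v\nabla U)=0$. Standard estimates for this equation give $U=O_2(r^{-1})$ and $\Delta_3U=O(r^{-4})$. Thus

$$\sigma=O_2(r^{-1}),\qquad 2\Delta_3\sigma+|\nabla\sigma|^2=O(r^{-4}).$$

By (6), the odd extension of $q$ solves a planar Poisson equation whose source is odd and $O(r^{-4})$ outside a disc. The means of $|q|$ over large discs tend to zero. Subtracting the Green potential of this source leaves a decaying harmonic function, so $q=O_1(r^{-1})$.

Letting $\phi\to1$ in (6) now gives

$$E=\tfrac14\mu(\overline\Pi)=\frac1{8\pi}\lim_{r\to\infty}\oint_{S_r}\Big(-2\sigma_r-q_r+\frac qr\Big)\,dS .$$

The right-hand side is the ADM mass of the metric (4) [9, 13].

## References

1. J. Jezierski, J. Kijowski, S. Łęski, *Energy-minimizing two black holes initial data*, arXiv:0706.0129.
2. C. W. Misner, *The method of images in geometrostatics*, Ann. Phys. 24 (1963) 102.
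3. R. Bartnik, *Phase space for the Einstein equations*, Comm. Anal. Geom. 13 (2005) 845.
4. J. Corvino, *Scalar curvature deformation and a gluing construction for the Einstein constraint equations*, Comm. Math. Phys. 214 (2000) 137.
5. G. L. Bunting, A. K. M. Masood-ul-Alam, *Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time*, Gen. Rel. Grav. 19 (1987) 147.
6. G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Diff. Geom. 59 (2001) 353.
7. H. L. Bray, *Proof of the Riemannian Penrose inequality using the positive mass theorem*, J. Diff. Geom. 59 (2001) 177.
8. D. R. Brill, *On the positive definite mass of the Bondi–Weber–Wheeler time-symmetric gravitational waves*, Ann. Phys. 7 (1959) 466.
9. P. T. Chruściel, *Mass and angular-momentum inequalities for axi-symmetric initial data sets I*, arXiv:0710.3680.
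10. S. Dain, *Proof of the angular momentum-mass inequality for axisymmetric black holes*, arXiv:gr-qc/0606105.
11. P. T. Chruściel, Y. Li, G. Weinstein, *Mass and angular-momentum inequalities for axi-symmetric initial data sets II*, arXiv:0712.4064.
12. G. W. Gibbons, G. Holzegel, *The positive mass and isoperimetric inequalities for axisymmetric black holes in four and five dimensions*, arXiv:gr-qc/0606116.
13. P. T. Chruściel, L. Nguyen, *A lower bound for the mass of axisymmetric connected black hole data sets*, arXiv:1102.1175.
14. M. Khuri, B. Sokolowsky, G. Weinstein, *A Penrose-type inequality with angular momentum and charge for axisymmetric initial data*, arXiv:1902.00501.
15. H. L. Bray, K. Iga, *Superharmonic functions in $\mathbb R^n$ and the Penrose inequality in general relativity*, Comm. Anal. Geom. 10 (2002) 999.
16. L.-H. Huang, D. Martin, P. Miao, *Static potentials and area minimizing hypersurfaces*, arXiv:1706.03734.
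17. P. T. Chruściel, *On analyticity of static vacuum metrics at non-degenerate horizons*, Acta Phys. Polon. B 36 (2005) 17.
18. D. R. Brill, R. W. Lindquist, *Interaction energy in geometrostatics*, Phys. Rev. 131 (1963) 471.
19. R. Bach, H. Weyl, *Neue Lösungen der Einsteinschen Gravitationsgleichungen*, Math. Z. 13 (1922) 134.
20. Yu. G. Reshetnyak, *Two-dimensional manifolds of bounded curvature*, in Geometry IV, Springer, 1993.
21. K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. USA 39 (1953) 42.
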